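# Dimer models and wallpaper groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs of a lattice polygon and a finite group of affine transformations of the 2-torus which are realized by a symmetric consistent dimer model. In particular, the whole affine symmetry group of any lattice polygon acts on such a model. As an application, we construct non-commutative crepant resolutions for volume-preserving finite quotients of Gorenstein toric singularities in dimension 3.

## 1. Introduction

A *dimer model* is a bipartite graph on a 2-torus, and its dual is a quiver with relations. To a *consistent* dimer model one attaches a convex lattice polygon $\Delta$, its *characteristic polygon*. The path algebra of the quiver is then a non-commutative crepant resolution (NCCR) [VdB04] of the Gorenstein toric 3-fold $X_\Delta$ [Bro12, IU15]. Every lattice polygon occurs [Gul08, IU15, GK13]. We study which symmetries can be imposed on the dimer model.

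Let $N$ be a lattice of rank 2 with dual $M$, and put $T=M_{\mathbb R}/M$. A dimer model on $T$ is *symmetric* under a finite subgroup $H$ of $\operatorname{Aff}(T)=\operatorname{GL}(M)\ltimes T$ if $H$ preserves the graph, the orientation-preserving elements keep the colors, and the other elements exchange them. With this rule, $H$ acts on the quiver.

Ishii, Nolla de Celis and Ueda [INU, Theorem 1.1] constructed a symmetric consistent dimer model for every lattice polygon invariant under a finite subgroup of $\operatorname{GL}(N)$, acting linearly on $T$. The group thus has to fix a lattice point. They also indicated how to treat a rotation of order 3 with non-lattice center, and gave one example for each of the 17 wallpaper groups. Groups of translations were treated by George and Inchiostro [GI, Theorem 6.3].

Our first result removes the fixed lattice point. Let $\omega$ be a generator of $\bigwedge^2M$, and let $A^\vee$ be the contragredient of $A\in\operatorname{GL}(N)$. Since $v\mapsto\omega(v,-)\in M$ is equivariant modulo 2, there is a homomorphism
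$$\rho\colon \operatorname{GL}(N)\ltimes N\to\operatorname{Aff}(T),\qquad \rho(A,v)(x)=A^\vee x+\tfrac12\omega(v,-).$$
It extends the linear action and is injective on finite subgroups. Write $\operatorname{Aut}\Delta\subset\operatorname{GL}(N)\ltimes N$ for the stabilizer of $\Delta$.

**Theorem 1.1.** *Every lattice polygon $\Delta$ is the characteristic polygon of a consistent dimer model which is symmetric under $\rho(\operatorname{Aut}\Delta)$.*

This follows from a complete classification. For a finite subgroup $H\subset\operatorname{Aff}(T)$, let $\mathsf W$ be the wallpaper group of all lifts of its elements to $M_{\mathbb R}$. Let $M'\supset M$ be the translation lattice of $\mathsf W$.

**Theorem 1.2.** *Let $\Delta$ be a lattice polygon, translated so that its corners sum to zero. An $H$-symmetric consistent dimer model with characteristic polygon $\Delta$ exists if and only if*

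1. *the linear parts of $H$, acting contragrediently, preserve $\Delta$,*
2. *the side vectors of $\Delta$ take integer values on $M'$, and*
3. *if $\mathsf W$ is one of the seven groups below, the corresponding condition holds.*

| $\mathsf W$ | Generators besides $M'$ | Condition |
|---|---|---|
| pm | $(-x,y)$ | $w_1$ is even |
| pmm | $(-x,y),\ (x,-y)$ | $w_1$ and $w_2$ are even |
| p4m | $(-x,y),\ (-y,x)$ | $w_1$ is even |
| pg | $(x+\frac12,-y)$ | $w_1$ is even if two corners lie on the $a$-axis |
| pmg | $(x+\frac12,-y),\ (-x,y)$ | $w_1$ is even |
| pgg | $(x+\frac12,-y),\ (-x,y+\frac12)$ | $w_1\equiv w_2 \pmod 2$ |
| p4g | $(-y,x),\ (\frac12-y,\frac12-x)$ | $w_1\equiv0\pmod 4$ if a corner lies on a coordinate axis |

*Here $(x,y)$ are affine coordinates in which $M'=\mathbb Z^2$, and $(a,b)$ are the dual coordinates on $N_{\mathbb R}$. The numbers $w_1,w_2$ are the lengths of the projections of $\Delta$ to the $a$-axis and the $b$-axis.*

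The other ten wallpaper groups impose no further condition. The unit square violates the condition for p4m, so the translation term in $\rho$ cannot be dropped. The conditions for pg, pgg and p4g fail for $\operatorname{conv}\{(-1,0),(2,0),(0,\pm1)\}$, the $1\times2$ rectangle, and $\operatorname{conv}\{(\pm1,0),(0,\pm1)\}$ respectively.

In [INU, Theorem 1.2], symmetric dimer models yield NCCRs of the quotients of $X_\Delta$ by certain volume-preserving lifts of finite subgroups of $\operatorname{GL}(N)$. We obtain NCCRs for arbitrary finite groups.

**Theorem 1.3.** *Let $K$ be a finite group of automorphisms of $X_\Delta$ which preserves the holomorphic volume form.*

1. *If $K$ normalizes the dense torus, then $X_\Delta/K$ has an NCCR.*
2. *In general, the complete local ring of $X_\Delta/K$ at every closed point has an NCCR.*

In case 2 we do not prove that the local resolutions glue. We also leave aside symmetries with the opposite color rule, which reverse the arrows of the quiver and appear as orientifolds in physics [GMPT, Tat].

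While [INU] removes corners from a large polygon, one group at a time, our construction is the same for all groups. We take a plane section of a Voronoi tessellation of the root lattice $A_{n-1}$, where $n$ is the number of corners, and resolve its degenerate vertices equivariantly.

Several ingredients are borrowed. Obtaining plane tilings from higher-dimensional lattices goes back to de Bruijn [dB81]. Our face labels are Fock's discrete Abel map [Foc], and our degenerate vertices are those of Postnikov's Grassmannian graphs [Pos18]. The local models are the regular plabic graphs of [Gal18, GPW22]. In the disk, the congruence governing rotations appears in [PTZ20, CGHW], and reflections are studied in [KS].

Section 2 expresses consistency in terms of face labels. Section 3 states a criterion in terms of characters of $\mathsf W$ and proves its necessity, and Section 4 proves its sufficiency. Theorems 1.1 and 1.2 are deduced in Section 5, and Theorem 1.3 is proved in Section 6.

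## 2. Preliminaries

### 2.1. Dimer models and zigzag paths

Put $V=M_{\mathbb R}$. We fix an orientation and an inner product on $V$, the latter invariant under the group at hand, and identify $N_{\mathbb R}$ with $V$.

A dimer model is a finite graph embedded in $T$, whose faces are open disks and each of whose edges joins a black node to a white node. As in [INU], all nodes have valence at least 3. We identify a dimer model with its periodic lift to $V$.

An *angle* at a node is a sector between two consecutive edges. A *zigzag path* turns maximally left at black nodes and maximally right at white nodes. At each node it therefore goes round one angle, which is on its left if the node is black and on its right if it is white. Its *slope* is its homology class in $M$.

A dimer model is *consistent* if no slope is zero, no zigzag path in $V$ crosses itself, and no two zigzag paths in $V$ cross twice in the same order. The characteristic polygon is the convex hull of the height changes of the perfect matchings, taken up to translation. Until Section 6, we use these notions only through the following result.

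**Theorem 2.1** ([IU11, Proposition 4.4], [Gul08, Theorem 3.3]). *A dimer model is consistent if and only if it is properly ordered: at every node, the slopes attached to the angles are non-zero, have distinct directions, and have the same cyclic order as the angles. In this case the slopes of the zigzag paths on $T$ are the primitive outer normals of the characteristic polygon, each repeated as often as the lattice length of its side.*

### 2.2. Labeled graphs

Let $p_i$, for $i\in I=\mathbb Z/n$, be the corners of $\Delta$ in counterclockwise order. The $i$-th side is $[p_i,p_{i+1}]$. Put $u_i=p_{i+1}-p_i$ and $v_i=u_i/|u_i|$. The $v_i$ are distinct points of the unit circle, in counterclockwise order.

Let $e_i$ be the standard basis of $\mathbb R^I$, and put $e_J=\sum_{i\in J}e_i$. Let $\deg$ be the sum of the coordinates, and indicate its kernel by a subscript $0$. Define
$$u\colon V\to\mathbb R^I_0,\qquad u(x)=(\langle u_i,x\rangle)_{i\in I}.$$

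**Definition 2.2.** A *labeled graph* is a locally finite $M$-periodic graph in $V$ whose faces are bounded disks, with a map $\lambda$ from the faces to $\mathbb Z^I_0$, subject to two conditions.

- $\lambda(F+m)=\lambda(F)+u(m)$ for $m\in M$.
- For each vertex there are $\mu\in\mathbb Z^I$, a subset $S=\{i_1,\dots,i_s\}\subset I$ in cyclic order with $s\ge3$, and $0<k<s$, such that the labels around the vertex are, counterclockwise,
$$\mu+e_{i_{a+1}}+\dots+e_{i_{a+k}}\qquad(a\in\mathbb Z/s).$$

We then speak of a $(k,s)$-vertex. It is *black* if $k=1$, and we put $\nu=\mu$. It is *white* if $k=s-1$, and we put $\nu=\mu+e_S$. We call $\nu$ the label of the vertex. Its degree is $-1$ and $1$ respectively. The surrounding labels are $\nu+e_i$ and $\nu-e_i$ respectively, with $i\in S$, and we call $i$ the *type* of the corresponding angle.

**Proposition 2.3.** *A dimer model is consistent with characteristic polygon $\Delta$ if and only if it can be made into a labeled graph with the given colors. The zigzag paths normal to the $i$-th side are those which go round angles of type $i$.*

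*Proof.* Suppose that the model is consistent with polygon $\Delta$. Give a base face the label $0$. Let $\lambda_i$ increase by one whenever a zigzag path normal to the $i$-th side is crossed from its right to its left. The second statement of Theorem 2.1 gives the periodicity condition. Proper ordering gives the condition at the nodes.

Conversely, suppose that a labeling is given. If an edge separates angles of types $i,j$ at a black node labeled $\nu$, then its white end is labeled $\nu+e_i+e_j$. The angles of type $i$ at its two ends thus lie on opposite sides of it. Hence all angles of a zigzag path have the same type.

Consider a zigzag path of type $i$ and slope $h$. It passes from a black node $\nu$ to the next black node $\nu+e_j-e_k$, where $j,i,k$ are the types of three counterclockwise consecutive angles at the white node in between. So $\nu_i$ stays constant, while $\sum_{r=1}^{n-1}r\nu_{i+r}$ strictly increases. Over one period this gives
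$$\langle u_i,h\rangle=0,\qquad 0<\sum_{r=1}^{n-1}r\langle u_{i+r},h\rangle=\sum_{j\in I}\langle p_i-p_j,h\rangle .$$
Thus $h$ is a non-zero outer normal to the $i$-th side. The model is therefore properly ordered.

Finally, $\langle u_i,m\rangle=\lambda_i(F+m)-\lambda_i(F)$ is the intersection number of the zigzag paths of type $i$ with $m$. Their number on $T$ is therefore the lattice length of $u_i$, and the characteristic polygon is $\Delta$. ∎

## 3. Group actions on labeled graphs

Let $H$ and $\mathsf W$ be as in the introduction, and translate $\Delta$ so that $\sum p_i=0$. Write $\bar g$ for the linear part of $g\in\mathsf W$, and put $\det g=\det\bar g$.

A symmetry $g$ of a dimer model sends a zigzag path of slope $h$ to one of slope $\bar gh$. So condition 1 of Theorem 1.2 is necessary, and we assume it from now on. Then $\mathsf W$ permutes the set $I$ of sides, and $u_{gi}=\det(g)\,\bar gu_i$. If we define
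$$g_*e_i=\det(g)\,e_{gi},$$
then $u(\bar gx)=g_*u(x)$. Put $\mathbf e(c)=\exp(2\pi\sqrt{-1}\,c)$.

**Definition 3.1.** A character $\psi\colon\mathsf W\to U(1)$ is *admissible* if

- (A1) $\psi(g)=\mathbf e(\langle p,gx-x\rangle)$ whenever $\bar g$ fixes a corner $p$;
- (A2) $\psi(g)=1$ whenever $g$ is a reflection;
- (A3) $\psi(g)\in\{1,\mathbf e(1/d),\mathbf e(-1/d)\}$ whenever $g$ is a rotation by $2\pi/d$.

The right-hand side of (A1) is independent of $x\in V$. Condition (A3) is automatic unless $d=4$ or $6$.

**Theorem 3.2.** *An $H$-symmetric consistent dimer model with characteristic polygon $\Delta$ exists if and only if $\mathsf W$ has an admissible character.*

Call an affine map $f\colon V\to\mathbb R^I_0$ with linear part $u$ *equivariant* if the constant vector $b_g=f(gx)-g_*f(x)$ is integral for every $g\in\mathsf W$. Then
$$g*y=g_*y+b_g$$
is an action of $\mathsf W$ on $\mathbb R^I$ which preserves $\mathbb Z^I$. It satisfies $f(gx)=g*f(x)$ and $\deg(g*y)=\det(g)\deg y$.

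Write $f_i=\theta_{p_{i+1}}-\theta_{p_i}$, where $\theta_p$ is an affine function with gradient $p$. The $gi$-th coordinate of $b_g$ is, up to sign, the difference of the constants $\theta_{\bar gp}(gx)-\theta_p(x)$ for $p=p_{i+1}$ and $p=p_i$. Hence $f$ is equivariant if and only if
$$\psi_f(g)=\mathbf e\bigl(\theta_{\bar gp}(gx)-\theta_p(x)\bigr)\tag{3.1}$$
is independent of the corner $p$.

**Lemma 3.3.** *The functions $\psi_f$ of equivariant maps $f$ are exactly the characters satisfying (A1).*

*Proof.* By (3.1), $\psi_f$ is a character and satisfies (A1). Conversely, let $\psi$ be such a character. Choose one corner $p$ in each orbit, and choose the functions $\theta_{\bar gp}$ so that
$$\mathbf e(\theta_{\bar gp}(x))=\psi(g)\,\mathbf e(\langle p,g^{-1}x\rangle).$$
By (A1), the right-hand side depends on $g$ only through $\bar gp$. The resulting $f$ has $\psi_f=\psi$. ∎

**Lemma 3.4.** *Let $f$ be equivariant.*

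1. *If a rotation $g$ by $2\pi/d$ fixes $\nu\in\mathbb Z^I$, then $\psi_f(g)=\mathbf e(-\deg\nu/d)$.*
2. *If a reflection $g$ fixes $y\in\mathbb R^I$ and $gi=i$, then $\psi_f(g)=\mathbf e(y_i)$.*

*Proof.* Let $x\in V$ be fixed by $g$.

In case 1, $g$ shifts $I$ by $n/d$, so (3.1) gives $\psi_f(g)=\mathbf e\bigl(\sum_{i=1}^{n/d}f_i(x)\bigr)$. The vector $\nu-f(x)$ is fixed by $g_*$, whence $\deg\nu=d\sum_{i=1}^{n/d}(\nu_i-f_i(x))$. The claim follows.

In case 2, $\bar g$ exchanges $p_i$ and $p_{i+1}$, so $\psi_f(g)=\mathbf e(f_i(x))$. The vector $y-f(x)$ is fixed by $g_*$, which negates the $i$-th coordinate. Hence $y_i=f_i(x)$. ∎

*Proof of necessity in Theorem 3.2.* Label a symmetric consistent model by Proposition 2.3. An element $g$ sends zigzag paths of type $i$ to those of type $gi$, and exchanges left and right if $\det g=-1$. Hence $\lambda(gF)-g_*\lambda(F)$ is independent of $F$. This defines an affine action on $\mathbb R^I$, preserving $\mathbb Z^I$, with $\lambda(gF)=g*\lambda(F)$. The label of a black or white node is the coordinatewise minimum or maximum of the surrounding labels, so node labels are equivariant too.

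The finite group $H$ acts by conjugation on the affine space of maps $V\to\mathbb R^I_0$ with linear part $u$. Averaging gives a fixed point $f$, which is an equivariant map inducing the action $*$. Its character satisfies (A1).

A non-trivial rotation cannot fix an interior point of an edge, since it would then fix both ends. Its center is therefore a node or lies in a face. So it fixes a label of degree $0$ or $\pm1$, and Lemma 3.4(1) gives (A3).

The mirror of a reflection $g$ contains no node. An edge meeting it is reversed by $g$, and so meets it only once. Thus the mirror passes through a face, whose label is fixed. If $\bar g$ preserves a side of $\Delta$, then $\psi_f(g)=1$ by Lemma 3.4(2). Otherwise $\bar g$ fixes a corner, and $\psi_f(g)=1$ by (A1). ∎

## 4. Construction of symmetric dimer models

Fix an equivariant map $f$. Call a labeled graph *invariant* if it is preserved by $\mathsf W$ and $\lambda(gF)=g*\lambda(F)$. By Lemma 3.3, the following completes the proof of Theorem 3.2.

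**Proposition 4.1.** *If $\psi_f$ is admissible, then there is an invariant labeled graph which is an $H$-symmetric consistent dimer model with characteristic polygon $\Delta$.*

### 4.1. Local models

Let $S\subset I$ have $s$ elements, and let $0<k<s$ and $\delta\in\mathbb R^S$. Denote by $\mathcal D(S,k,\delta)$ the subdivision of $V$ into the domains of linearity of
$$y\longmapsto\max_{J\subset S,\ |J|=k}\ \sum_{i\in J}\bigl(\langle v_i,y\rangle+\delta_i\bigr).$$
Its faces are convex. Since the $v_i$ are distinct, each face has a unique maximizing set $J$, and we label the face by it.

Suppose that $\delta=0$. For $y\neq0$, the numbers $\langle v_i,y\rangle$ are ordered by the angular distance from $y$ to $v_i$. So no three of them are equal, and a maximizing $J$ is a cyclic interval of $S$. This interval advances one step at a time as $y$ turns. Hence $\mathcal D(S,k,0)$ is a line if $s=2$, and a single $(k,s)$-vertex with $s$ rays if $s\ge3$.

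For arbitrary $\delta$ we obtain two facts.

- Near a point which is not inside a face, the subdivision is a copy of some $\mathcal D(S',k',0)$. Here $S'$ is the set of indices tied for the $k$-th largest value.
- Outside a large disk, it consists of $s$ rays parallel to those of $\mathcal D(S,k,0)$, with the same labels between them. Indeed, rescaling $y$ makes $\delta$ arbitrarily small, and for $\delta=0$ only ties of two indices occur on the unit circle.

### 4.2. A section of the Voronoi tessellation

Equip $\mathbb R^I$ with the norm $\|y\|^2=\sum_iy_i^2/|u_i|$. For $x\in V$, let $\Lambda(x)$ be the set of points of $\mathbb Z^I_0$ nearest to $f(x)$. Subdivide $V$ according to $\Lambda(x)$.

**Lemma 4.2.** *This subdivision is an invariant labeled graph. Near each vertex it is a copy of some $\mathcal D(S,k,0)$.*

*Proof.* It is the pull-back of a Voronoi tessellation by an injective affine map. Hence it is locally finite, and its cells are bounded and convex. It is invariant because $\mathsf W$ acts on $\mathbb R^I_0$ by isometries preserving $\mathbb Z^I_0$. Put
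$$\ell_{i,a}(x)=\bigl(f_i(x)-a-\tfrac12\bigr)/|u_i|\qquad(a\in\mathbb Z).$$
This function has gradient $v_i$ and is strictly decreasing in $a$. Raising $\lambda_i$ from $a$ to $a+1$ changes $\|\lambda-f(x)\|^2$ by $-2\ell_{i,a}(x)$.

Take $\lambda\in\Lambda(x)$. Comparing it with the points $\lambda+e_i-e_j$, we find $c\in\mathbb R$ such that
$$\ell_{i,\lambda_i-1}(x)\ge c\ge\ell_{i,\lambda_i}(x)\quad\text{for all }i.$$
Thus $\lambda$ minimizes $\|\lambda-f(x)\|^2+2c\deg\lambda$ on the whole of $\mathbb Z^I$. This function is a sum of strictly convex functions of the coordinates, so its minimizers form a cube $\{\mu+e_J:J\subset S\}$. The set $\Lambda(x)$ is the part of this cube of degree zero.

Either $\Lambda(x)$ is a single point and $x$ is inside a face, or
$$\Lambda(x)=\{\mu+e_J: J\subset S,\ |J|=k\},\qquad 0<k<|S|.$$
In the latter case $\ell_{i,\mu_i}(x+y)=c+\langle v_i,y\rangle$ for $i\in S$. For small $y$, the set $\Lambda(x+y)$ therefore consists of the points $\mu+e_J$ for which $\sum_{i\in J}\langle v_i,y\rangle$ is maximal. This is $\mathcal D(S,k,0)$. ∎

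### 4.3. Resolving the vertices

Let $x$ be a vertex of an invariant labeled graph, with data $(\mu,S,k)$, near which the graph is a copy of $\mathcal D(S,k,0)$. Its stabilizer $\mathsf W_x$ preserves the smallest box $\mu+[0,1]^S$ containing the surrounding labels, and so fixes $\mu+\frac12e_S$. A rotation $g\in\mathsf W_x$ acts on labels by $J\mapsto gJ$, and a reflection acts by $J\mapsto S\setminus gJ$.

The action of $\mathsf W_x$ on $S$ is free. Indeed, a non-trivial rotation preserves no side of $\Delta$. A reflection fixing $i\in S$ would have $\psi_f(g)=\mathbf e(\mu_i+\frac12)=-1$ by Lemma 3.4(2), contrary to (A2).

We may therefore choose one coordinate of $\delta\in\mathbb R^S$ freely in each orbit, and extend by $\delta_{gi}=\det(g)\delta_i$. Then
$$\langle v_{gi},\bar gy\rangle+\delta_{gi}=\det(g)\bigl(\langle v_i,y\rangle+\delta_i\bigr),\tag{4.1}$$
so $\mathcal D(S,k,\delta)$, with labels $\mu+e_J$, is $\mathsf W_x$-invariant.

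To *resolve $x$ by $\delta$* means to replace a small disk about $x$ by a rescaled copy of $\mathcal D(S,k,\delta)$, to join the rays to the old edges by segments across an annulus, and to transport this to the orbit of $x$. The result is again an invariant labeled graph of the same local form. We resolve in three rounds.

**(i) $\mathsf W_x$ contains a reflection.** Then $s=2k$. At a point $y$ of a mirror, the numbers $\langle v_i,y\rangle+\delta_i$ form $k$ pairs of opposite numbers, by (4.1). So $y$ is a vertex only if at least two of these pairs vanish.

Choose all $\delta_i\ne0$. Then the center lies in a face, and the stabilizer of each new vertex is trivial or generated by one reflection.

At a vertex of the latter kind, the $k$ pairs have independent parameters $\delta_i$. For a generic choice, no two pairs vanish at the same point of the mirror. After this second resolution, no vertex lies on a mirror.

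**(ii) $\mathsf W_x$ is generated by a rotation $g$ by $2\pi/d$, with $d\ge2$.** The vector $\mu$ is fixed and has degree $-k$, so
$$\psi_f(g)=\mathbf e(k/d)\tag{4.2}$$
by Lemma 3.4(1). Choose $\delta$ with distinct values on distinct orbits.

If $d$ divides $k$, the center lies in a face. Otherwise the graph near the center is $\mathcal D(S',k',0)$, where $S'$ is one orbit and $k'\equiv k\pmod d$. By (A3), $k'=1$ or $k'=d-1$. So the center lies on an edge if $d=2$, and is a black or white vertex if $d\ge3$. All other new vertices have trivial stabilizer.

**(iii) $\mathsf W_x$ is trivial.** For generic $\delta$, no four of the functions $\langle v_i,y\rangle+\delta_i$ agree at a point. All new vertices are trivalent, hence black or white.

### 4.4. Contracting edges

Every vertex is now black or white. Suppose that an edge joins two black vertices. They have the same label $\nu$, which is the minimum of the labels $\nu+e_i$ and $\nu+e_j$ on the two sides of the edge.

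Counterclockwise, type $j$ immediately follows $i$ at one end, and $i$ immediately follows $j$ at the other. The remaining types at the two ends therefore lie in the two complementary arcs of $I\setminus\{i,j\}$. In particular the edge is not a loop, and contracting it produces a black vertex of larger valence.

Valences are at most $n$. Repeating the argument shows that the subgraph spanned by the black vertices is a disjoint union of finite trees. The same holds for the white vertices.

Surround these trees by a $\mathsf W$-invariant family of disjoint disks. The action of a finite group on a disk is conjugate to an orthogonal one, so we can replace each tree by a single vertex equivariantly.

The result is a bipartite invariant labeled graph. An element $g$ multiplies degrees by $\det g$, so it exchanges the colors exactly when $\det g=-1$. Proposition 2.3 now proves Proposition 4.1. ∎

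## 5. Wallpaper groups

We prove Theorem 1.2 by finding the admissible characters. Let $\mathsf t_m$ be the translation by $m\in M'$. For translations, (A1) reads
$$\psi(\mathsf t_m)=\mathbf e(\langle p,m\rangle)\quad\text{for every corner }p.\tag{5.1}$$
This forces condition 2 of Theorem 1.2, which we now assume.

Given (5.1), it suffices to check (A1) for one element with each linear part. For a reflection, (A1) follows from (A2).

For the groups in the table, let $\mathsf t_1,\mathsf t_2$ be the unit translations. If some linear part reverses the $j$-th coordinate, then some corner has $j$-th coordinate $w_j/2$, so
$$\psi(\mathsf t_j)=(-1)^{w_j}.\tag{5.2}$$
If $\sigma=(-x,y)$ lies in $\mathsf W$, then both $\sigma$ and $\mathsf t_1\sigma$ are reflections, and (A2) forces $w_1$ to be even. The same argument applies to $(x,-y)$ and $w_2$. This proves necessity for pm, pmm, p4m and pmg.

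### 5.1. Symmorphic groups

Thirteen of the groups are semidirect products of $M'$ and a linear group. For these, put
$$\psi_0(x\mapsto Ax+m)=\mathbf e(\langle p,m\rangle).\tag{5.3}$$
This is the character of the equivariant map $f=u$, so it satisfies (A1).

A reflection $x\mapsto Ax+m$ has $Am=-m$. If $A$ exchanges the two vectors of a basis of $M'$, then $m\in(1-A)M'$ and $\psi_0(\mathsf t_m)=1$. Otherwise $\mathsf W$ is pm, pmm or p4m, and $A$ is diagonal. Then $\psi_0(\mathsf t_m)=1$ by (5.2) and the condition in the table. Thus (A2) holds.

For (A3), only p6, p6m, p4m and p4 matter.

- A rotation $A$ of order 6 satisfies $(1-A)M'=M'$, so $\psi_0=1$ for p6 and p6m.
- For p4m we have $\psi_0=1$, since $w_1=w_2$ is even.
- For p4, $\psi_0$ takes values $\pm1$. Multiply it by the character of the linear part which sends the quarter turn to $\sqrt{-1}$. The product is admissible.

### 5.2. Non-symmorphic groups

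We use the standard presentations of these groups (cf. [CM, §4.5]).

**The group pg.** With $g=(x+\frac12,-y)$, we have $\mathsf W=\langle g,\mathsf t_2\mid g\mathsf t_2g^{-1}=\mathsf t_2^{-1}\rangle$ and $g^2=\mathsf t_1$. A character satisfying (5.1) is thus given by either square root $\psi(g)$ of $\psi(\mathsf t_1)$.

A corner $(a,0)$ requires the root $\mathbf e(a/2)$. If there are two such corners, they are at distance $w_1$, and their requirements agree exactly when $w_1$ is even.

**The group pmg.** Adjoin $\sigma=(-x,y)$, with relations $\sigma^2=1$, $\sigma g\sigma=g^{-1}$ and $\sigma\mathsf t_2=\mathsf t_2\sigma$. If $w_1$ is even, put
$$\psi(\sigma)=1,\qquad\psi(g)=(-1)^{w_1/2},\qquad\psi(\mathsf t_2)=(-1)^{w_2}.$$
The reflections are the elements $\mathsf t_1^j\sigma$, and the only possible corners fixed by $\bar g$ are $(\pm w_1/2,0)$. Hence $\psi$ is admissible.

**The group pgg.** With $h=(-x,y+\frac12)$, we have $\mathsf W=\langle g,h\mid(gh)^2=(gh^{-1})^2=1\rangle$, where $g^2=\mathsf t_1$ and $h^2=\mathsf t_2$. Every character satisfies $\psi(\mathsf t_1)=\psi(\mathsf t_2)$, so $w_1\equiv w_2\pmod2$ is necessary.

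If this holds, put $\psi(g)=\mathbf e(w_1/4)$ and $\psi(h)=\mathbf e(w_2/4)$. When the widths are even, (A1) holds as for pmg. When they are odd, no corner lies on an axis.

**The group p4g.** With $r=(-y,x)$ and $\sigma=(\frac12-y,\frac12-x)$, we have
$$\mathsf W=\langle r,\sigma\mid r^4=\sigma^2=(r^{-1}\sigma r\sigma)^2=1\rangle .$$
All reflections are conjugate to $\sigma$, and the element $\sigma r=(\frac12-x,y+\frac12)$ has square $\mathsf t_2$. So (A2) and (5.1) say that $\psi(\sigma)=1$ and $\psi(r)^2=(-1)^{w_1}$.

If $w_1$ is odd, every quarter turn has $\psi=\pm\sqrt{-1}$, and no corner lies on an axis. Hence $\psi$ is admissible.

If $w_1$ is even, (A3) forces $\psi=1$. It remains to check (A1) for corners on the axes, where it reads $\mathbf e(\pm w_1/4)=1$.

This completes the proof of Theorem 1.2. ∎

### 5.3. Proof of Theorem 1.1

The group $\rho(\operatorname{Aut}\Delta)$ contains no non-trivial translation. So $M'=M$, and conditions 1 and 2 hold.

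An element of $\operatorname{Aut}\Delta$ with linear part $\operatorname{diag}(1,-1)$ has the form $(a,b)\mapsto(a,c-b)$ in lattice coordinates, where $c\equiv w_2\pmod 2$. Its image under $\rho$ is $(x+c/2,-y)$. This lifts to a reflection if and only if $w_2$ is even. If $w_2$ is odd, the element fixes no corner. The same holds with the coordinates exchanged.

These statements give the condition in every row of the table. ∎

## 6. Non-commutative crepant resolutions

A non-zero reflexive module $E$ over a normal Gorenstein domain $R$ *gives an NCCR* if $\operatorname{End}_R(E)$ is maximal Cohen–Macaulay and has finite global dimension. This depends only on $\operatorname{add}E$, and is preserved by completion.

### 6.1. Invariant modules

Place the corners of $\Delta$ in $N$. The monomials $\chi^\varphi$ on the dense torus $\mathbb T$ of $X_\Delta=\operatorname{Spec}R$ correspond to integral affine functions $\varphi$ on $N$. Put $t=\chi^1$. The volume form $\Omega$ is $t$ times an invariant 3-form on $\mathbb T$.

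For $D\in\mathbb Z^I$, let $R(D)$ be the span of the $\chi^\varphi$ with $\varphi(p_i)+D_i\ge0$ for all $i$. We call
$$\partial D=(D_i-D_{i+1})_{i\in I}\in\mathbb Z_0^I$$
the label of $R(D)$. A module with label $\lambda$ is determined up to a power of $t$, and is denoted by $R_\lambda$. This identifies the class group of $R$ with $\mathbb Z^I_0/u(M)$, on which $h\in\operatorname{Aut}\Delta$ acts by $h_*$.

The arrows of the quiver of a consistent dimer model cross its edges and run counterclockwise around black nodes. An arrow $\alpha$ from $\nu+e_i$ to $\nu+e_j$ belongs to the corner perfect matchings of exactly $p_{i+1},\dots,p_j$ [Gul08, §3.3]. Put $D(\alpha)=e_{i+1}+\dots+e_j$, so that $\partial D(\alpha)=e_j-e_i$. The known description of the path algebra then reads as follows.

**Theorem 6.1** ([Bro12, IU15]; see also [Nak, §3]). *The sum $E=\bigoplus_FR_{\lambda(F)}$ over the faces on $T$ of a consistent dimer model gives an NCCR. Its endomorphism algebra is the path algebra of the quiver with relations, an arrow $\alpha$ acting as an inclusion $R(D)\subset R(D+D(\alpha))$.*

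The next lemma is the argument of [INU, §6]. See [Hir] for a general study of equivariant NCCRs.

**Lemma 6.2.** *Let a finite group $K$ act faithfully on a normal Gorenstein affine variety $\operatorname{Spec}R$, fixing a generator of the canonical module. Suppose that $E$ gives an NCCR and that $g^*E\in\operatorname{add}E$ for all $g\in K$. Then $E$, regarded as an $R^K$-module, gives an NCCR of $R^K$.*

*Proof.* A pseudo-reflection does not preserve a volume form. Hence the action is free in codimension one, and $R^K$ is Gorenstein.

The module $E'=\bigoplus_gg^*E$ is equivariant and gives an NCCR. The natural map $\operatorname{End}_R(E')\rtimes K\to\operatorname{End}_{R^K}(E')$ is an isomorphism over the free locus. Both sides are reflexive, so it is an isomorphism. The crossed product is Cohen–Macaulay of finite global dimension, and $E'\cong E^{\oplus|K|}$ over $R^K$. ∎

Call an element of $\operatorname{Aut}\Delta$ *exceptional* if it is a reflection or a rotation of order 4, and fixes no point of $N$.

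**Lemma 6.3.** *If $H\subset\operatorname{Aut}\Delta$ has no exceptional element, then $R$ has an NCCR given by a sum of rank one modules whose classes form an $H$-invariant set.*

*Proof.* Let $\mathsf W$ be generated by $M$ and the linear parts of $H$. Take $f=u$, whose character is (5.3).

Suppose that $h\in H$ fixes a lattice point. Then the centered corner $p$ in (5.3) is congruent modulo $N$ to a vector fixed by $\bar h$. So $\psi_0$ is trivial on all reflections and rotations with linear part $\bar h$.

A rotation of order 6 always fixes a lattice point. Hence $\psi_0$ is admissible. Apply Proposition 4.1 and Theorem 6.1. ∎

### 6.2. Exceptional rotations

We need the following mutation theorem [IW14, §6]. Let $E'\oplus E''$, with $E'\neq0$, give an NCCR of a normal Gorenstein domain of finite type over $\mathbb C$. Let $\pi\colon B\to E''$ be a map with $B\in\operatorname{add}E'$ such that $\operatorname{Hom}(E',\pi)$ is surjective. Then $E'\oplus\ker\pi$ gives an NCCR.

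**Proposition 6.4.** *Let $\gamma$ be the automorphism of $R$ which permutes the monomials according to an exceptional quarter turn. Then $R^{\langle\gamma\rangle}$ has an NCCR.*

*Proof.* **The dimer model.** Take $\mathsf W=$ p4 and $f=u$. The character (5.3) is $1$ on the quarter turns about points of $M$, and $-1$ on those about points of $(\frac12,\frac12)+M$. By Lemma 3.4(1), the latter points are not inside faces of the Voronoi section. Having stabilizers of order 4, they are vertices.

Condition (A3) was used only in round (ii) of §4.3. By (4.2), the three rounds now produce an invariant labeled graph whose vertices are black or white, except for $(2,4)$-vertices at these points. Let $r$ be the quarter turn about one of them, and let $(\mu,\{i_1,\dots,i_4\},2)$ be its data.

Resolve these vertices $M$-periodically by $\delta=(1,0,1,0)$. This creates a square face with label
$$\lambda=\mu+e_{i_1}+e_{i_3},$$
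whose vertices are alternately black and white. Contracting as in §4.4 gives a consistent dimer model in which this face is still a square.

By Theorem 6.1, $E_0\oplus L$ gives an NCCR. Here $L=R(D)$ has label $\lambda$, and $E_0$ comes from the other faces, so that $\gamma^*E_0\cong E_0$.

Two arrows $\alpha_1,\alpha_2$ end at the square. They start at $\mu+e_{i_1}+e_{i_2}$ and $\mu+e_{i_3}+e_{i_4}$. The vectors $D(\alpha_1)$ and $D(\alpha_2)$ have disjoint supports and are exchanged by the half turn. Put $B_j=R(D-D(\alpha_j))\subset L$. Then $L'=B_1\cap B_2$ has label $\mu+e_{i_2}+e_{i_4}=r*\lambda$.

Every non-trivial path to the square ends with $\alpha_1$ or $\alpha_2$. Hence:

$(*)$ The sum map $B_1\oplus B_2\to L$ induces a surjection under $\operatorname{Hom}_R(E_0,-)$. Under $\operatorname{Hom}_R(L,-)$, its cokernel is spanned by the identity.

**The half turn.** The modules $\gamma(L)$ and $L'$ have the same class. So there is a monomial $z$ such that the map $\phi(\xi)=z\gamma(\xi)$ of $\mathbb C[\mathbb T]$ sends $L$ onto $L'$. It acts on labels as $r$ does, whence $\phi^2(L)=t^jL$ for some $j$.

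Put $\tau=t^{-j}\phi^2$. This map commutes with $\phi$, preserves $L$, and exchanges $B_1$ and $B_2$. Its square is multiplication by a monomial preserving $L$, so $\tau^2=1$.

The eigenspaces $L^\pm$ of $\tau$ are modules over $R'=R^{\langle\gamma^2\rangle}$. By Lemma 6.2, $E_0\oplus L^+\oplus L^-$ gives an NCCR of $R'$.

**The mutation.** Consider the $R'$-linear map
$$\pi\colon B_1\to L^-,\qquad\xi\mapsto\xi-\tau\xi.$$
Its source lies in $\operatorname{add}E_0$. Its kernel is the $\tau$-invariant part of $L'$, which is $\phi(L^+)$.

Taking invariants is an equivalence from $\langle\gamma^2\rangle$-equivariant reflexive $R$-modules to reflexive $R'$-modules, because the action is free in codimension one. Under this equivalence:

- the $R'$-module $E_0$ corresponds to $E_0\oplus\gamma^{2*}E_0$;
- $L^\pm$ corresponds to $(L,\pm\tau)$;
- $\pi$ corresponds to the sum map $(B_1\oplus B_2,-\tau)\to(L,-\tau)$.

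The identity $(L,\tau)\to(L,-\tau)$ is anti-invariant. Taking invariants in $(*)$ therefore shows that $\operatorname{Hom}_{R'}(E_0\oplus L^+,\pi)$ is surjective. By the mutation theorem,
$$E_0\oplus L^+\oplus\phi(L^+)$$
gives an NCCR of $R'$.

The $\gamma$-semilinear maps $\phi$ and $t^{-j}\phi$ exchange the last two summands. So Lemma 6.2 applies to the involution of $R'$ induced by $\gamma$. ∎

### 6.3. Groups normalizing the torus

We prove Theorem 1.3(1). The normalizer of $\mathbb T$ is $\mathbb T\rtimes\operatorname{Aut}\Delta$. The subgroup $K\cap\mathbb T$ fixes $t$, so the quotient by it is again of the form $X_{\Delta'}$. Passing to this quotient, we may assume that $K$ maps isomorphically onto a subgroup $H\subset\operatorname{Aut}\Delta$.

We claim that $H$ contains no exceptional reflection. Such a reflection is $(a,b)\mapsto(a,1-b)$ in suitable coordinates. Its lift $g\in K$ is an involution, so it sends $\chi^b$ to $c\chi^{1-b}$ and $\chi^{1-b}$ to $c^{-1}\chi^b$ for some $c\in\mathbb C^\times$. Then $g$ fixes their product $t$. Hence $g^*\Omega=-\Omega$, a contradiction.

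If $H$ has no exceptional element, Lemmas 6.3 and 6.2 give an NCCR.

Otherwise $H$ contains an exceptional quarter turn. It is generated by this rotation, since the symmetry group of the unit square contains exceptional reflections. A generator of $K$ is then the product of $\gamma$ and an element of the 2-dimensional torus $\ker t\subset\mathbb T$. The quarter turn has no eigenvalue $1$, so this generator is conjugate to $\gamma$ under $\ker t$. Proposition 6.4 applies. ∎

### 6.4. Arbitrary groups

We prove Theorem 1.3(2). If $X_\Delta$ has a quotient singularity at a point, then the stabilizer of that point lifts to the smooth local cover. So $X_\Delta/K$ is formally a quotient of $\mathbb C^3$ by a finite subgroup of $\operatorname{SL}_3$ there, and Lemma 6.2 applies. It remains to treat the torus-fixed point when $n\ge4$.

**Linearization.** Write $X_\Delta=\mathbb C^n/\!/Q$, where $Q$ is dual to the class group. The weights of $Q$ on the coordinates are the classes of the toric divisors. By [AG10, Theorem 5.1], every automorphism of $X_\Delta$ lifts to an automorphism of $\mathbb C^n$ normalizing $Q$, uniquely up to $Q$. The lifts of $K$ thus form a reductive group $\widetilde K$.

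No weight is trivial, since a non-zero affine function vanishes at no more than two corners. So the origin is the only $Q$-fixed point, and $\widetilde K$ fixes it. The action of a reductive group is formally linearizable at a fixed point, so we may assume that $\widetilde K\subset\operatorname{GL}_n$. The new action of $K$ still preserves $\Omega$, as one sees on the fiber of the canonical module at the fixed point.

**Reduction to the conifold.** If the $n$ weights are distinct, then $\widetilde K$ consists of monomial matrices, and part 1 applies.

Otherwise some integral affine function takes the values $1$ and $-1$ at two corners and vanishes at all the others. Then $n=4$, and these two corners are opposite.

An element of $\widetilde K$ permutes the weight spaces. It is therefore the product of a matrix commuting with $Q$ and a permutation matrix normalizing $Q$. Hence it acts on the class group as some element of $\operatorname{Aut}\Delta$. If $\operatorname{Aut}\Delta$ has no exceptional element, Lemmas 6.3 and 6.2 finish the proof.

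An exceptional element exchanges the two diagonals. If there is one, we obtain an integral affine embedding $N\to\mathbb Z^2$ sending the corners to $(\pm1,0)$ and $(0,\pm1)$. The center is not a lattice point, so the image is $\{a+b\text{ odd}\}$. Thus $\Delta$ is the unit square.

**The conifold.** Now $X_\Delta=\{q=0\}\subset\mathbb C^4$ for a non-degenerate quadratic form $q$, and $K$ acts linearly. Let $K^+\subset K$ be the subgroup preserving each of the two rulings.

If $g^*q=cq$, then $\det g=c^2$ for $g\in K^+$, and $\det g=-c^2$ otherwise. Since $g$ multiplies $\Omega$ by $\det(g)/c$, we have $K^+\subset\operatorname{SO}_4$, and $g^*q=-q$ for $g\notin K^+$.

If $K=K^+$, then $K$ acts trivially on the class group, and Theorem 6.1 and Lemma 6.2 apply. If $-1\in K$, pass to $X_\Delta/\{\pm1\}$. Its polygon is a square centered at a lattice point, which has been treated above.

Assume therefore that $K\ne K^+$ and $-1\notin K$. Let $K_1,K_2$ be the images of $K^+$ under the two projections $\operatorname{SO}_4\to\operatorname{PGL}_2$. They are exchanged by any $g\in K\setminus K^+$.

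Suppose that $K_1$ is cyclic or dihedral. Then it normalizes a maximal torus $T_1\subset\operatorname{PGL}_2$, and $K$ normalizes $T_1\times gT_1g^{-1}$. So $K$ normalizes a maximal torus of the similitude group of $q$. This torus is conjugate to $\mathbb T$, and part 1 applies.

We finish by excluding $K_1\cong A_4,S_4,A_5$. The kernel of $K^+\to K_1$ is a subgroup of $\operatorname{SL}_2$ not containing $-1$, so it has odd order. It embeds as a normal subgroup of $K_2$, so it is trivial. Thus $K^+\cong K_1$.

Take a subgroup $B\cong A_4$ of $K^+$. All such subgroups are conjugate, so some $g\in K\setminus K^+$ normalizes $B$. The group $\operatorname{Out}(A_4)$ has order 2, and $B$ has trivial centralizer in $K^+$. Hence $g^2\in B$.

A faithful orthogonal 4-dimensional representation of $A_4$ is the sum of the 3-dimensional irreducible one and the trivial one. So the vectors fixed by $B$ form a line, on which $q\ne0$. The element $g$ preserves this line. Since $g^*q=-q$, the element $g^2$ acts on it by $-1$. This contradicts $g^2\in B$, and Theorem 1.3 is proved. ∎

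## References

- [AG10] I. Arzhantsev, S. Gaifullin, *Cox rings, semigroups and automorphisms of affine algebraic varieties*, Sb. Math. 201 (2010).
- [Bro12] N. Broomhead, *Dimer models and Calabi–Yau algebras*, Mem. Amer. Math. Soc. 215 (2012).
- [CGHW] V. Chen, P. Galloway, J. Hughes, L. Wei, *Exact Lagrangian fillings of twist-spun torus links*, arXiv:2509.19095.
- [CM] H. S. M. Coxeter, W. O. J. Moser, *Generators and relations for discrete groups*, Springer.
- [dB81] N. G. de Bruijn, *Algebraic theory of Penrose's non-periodic tilings of the plane*, Indag. Math. 43 (1981).
- [Foc] V. Fock, *Inverse spectral problem for GK integrable system*, arXiv:1503.00289.
- [Gal18] P. Galashin, *Plabic graphs and zonotopal tilings*, Proc. Lond. Math. Soc. 117 (2018).
- [GI] T. George, G. Inchiostro, *The cluster modular group of the dimer model*, arXiv:1909.12896.
- [GK13] A. Goncharov, R. Kenyon, *Dimers and cluster integrable systems*, Ann. Sci. Éc. Norm. Supér. 46 (2013).
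- [GMPT] E. García-Valdecasas, S. Meynet, A. Pasternak, V. Tatitscheff, *Dimers in a bottle*, arXiv:2101.02670.
- [GPW22] P. Galashin, A. Postnikov, L. Williams, *Higher secondary polytopes and regular plabic graphs*, Adv. Math. 407 (2022).
- [Gul08] D. Gulotta, *Properly ordered dimers, R-charges, and an efficient inverse algorithm*, J. High Energy Phys. (2008), no. 10, 014.
- [Hir] Y. Hirano, *Equivariant noncommutative crepant resolutions and G-maximal modifying modules*, arXiv:2610.11708.
- [INU] A. Ishii, Á. Nolla de Celis, K. Ueda, *Dimer models and group actions*, arXiv:1903.01775.
- [IU11] A. Ishii, K. Ueda, *A note on consistency conditions on dimer models*, RIMS Kôkyûroku Bessatsu B24 (2011).
- [IU15] A. Ishii, K. Ueda, *Dimer models and the special McKay correspondence*, Geom. Topol. 19 (2015).
- [IW14] O. Iyama, M. Wemyss, *Maximal modifications and Auslander–Reiten duality for non-isolated singularities*, Invent. Math. 197 (2014).
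- [KS] R. Karpman, Y. Su, *Combinatorics of symmetric plabic graphs*, arXiv:1510.02122.
- [Nak] Y. Nakajima, *Mutations of splitting maximal modifying modules: the case of reflexive polygons*, arXiv:1601.05203.
- [Pos18] A. Postnikov, *Positive Grassmannian and polyhedral subdivisions*, Proceedings of the ICM 2018.
- [PTZ20] A. Pasquali, E. Thörnblad, J. Zimmermann, *Existence of symmetric maximal noncrossing collections of k-element sets*, J. Algebraic Combin. 52 (2020).
- [Tat] V. Tatitscheff, *Inverse algorithm and triple point diagrams*, arXiv:2111.02195.
- [VdB04] M. Van den Bergh, *Non-commutative crepant resolutions*, in The legacy of Niels Henrik Abel, Springer, 2004.
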